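\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.3cm,top=3cm,bottom=2.5cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ret}{ret}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cg}{\mathcal{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
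\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{convention*}{Convention}

\title[Cycle lengths of the diagonal and multipermutation solutions]{Cycle lengths of the diagonal that force an involutive solution to the Yang--Baxter equation to be multipermutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(k,\ell)$ with the following property: every indecomposable, involutive, non-degenerate set-theoretic solution to the Yang--Baxter equation of size $k\ell$ whose diagonal has all cycle lengths divisible by $\ell$ is of finite multipermutation level. This holds if and only if $k$ is squarefree, $k$ is coprime to $\ell$, and $\ell\not\equiv4\pmod 8$. The result is a common extension of Dietzel's theorems on solutions of prime-power size whose diagonal is a full cycle and of the theorem of Ced\'o and Okni\'nski on solutions of squarefree size. We also solve the corresponding problem for diagonals with $k$ cycles of length exactly $\ell$, where fixed-point-free involutions contribute one further family.

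The results are stated and proved for cycle sets.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{set-theoretic solution to the Yang--Baxter equation} is a set $X$ with a bijection $r:X^2\to X^2$ such that
\[
(\id_X\times r)(r\times\id_X)(\id_X\times r)=(r\times\id_X)(\id_X\times r)(r\times\id_X).
\]
The study of these objects was proposed by Drinfeld \cite{Dr}. Write $r(x,y)=(\lambda_x(y),\rho_y(x))$. By a \emph{solution} we mean one for which $X$ is finite, $r^2=\id$, and all $\lambda_x,\rho_y$ are bijective. Since the work of Etingof, Schedler and Soloviev \cite{ESS} and of Gateva-Ivanova and Van den Bergh \cite{GV}, solutions have been studied through the permutation group generated by the $\lambda_x$. A solution is \emph{indecomposable} if this group is transitive. Rump showed that solutions are equivalent to \emph{cycle sets} \cite{Ru05} and that their permutation groups are \emph{braces} \cite{Ru07}.

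The \emph{diagonal} of a solution is the permutation $T(x)=\lambda_x^{-1}(x)$. The size $n=|X|>1$ and the cycle type of $T$ restrict the structure of the solution in several ways.

\begin{enumerate}
\item If $T=\id_X$ \cite{Ru05}, or more generally if the order of $T$ is coprime to $n$ \cite{CS}, then $X$ is decomposable.
\item An $n$-cycle as diagonal forces indecomposability \cite{RV}.
\item If $X$ is indecomposable and $n$ is squarefree, then $X$ is of finite multipermutation level, whatever $T$ is \cite{CO}.
\item If $n$ is an odd prime power and $T$ is an $n$-cycle, then $X$ is of finite multipermutation level \cite[Corollary 4.3]{Di}.
\item If $n$ is a power of $2$ and $T$ is an $n$-cycle, then $X$ is of finite multipermutation level, or some iterated retraction of $X$ is a specific solution $X_{4,19}$ of size $4$ \cite[Corollary 5.2]{Di}.
\end{enumerate}

Diagonals that are a single cycle of prime length, with all other points fixed, are treated in \cite{CK}. Dietzel proved (4) and (5) by \emph{endocabling}, an extension of the cabling method of Lebed, Ram\'irez and Vendramin \cite{LRV}. His proofs start from central and fixed elements of a brace of prime-power order, and he asked what remains true for other sizes \cite[Problem 6.2]{Di}.

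In this work, we remove the restriction on the size and also allow the diagonal to have many cycles. It turns out that (3) and (4) lie at the two ends of one statement, which is sharp.

\begin{mainthm}\label{thm:A}
For positive integers $k,\ell$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every indecomposable cycle set of size $k\ell$ whose diagonal has all cycle lengths divisible by $\ell$ is of finite multipermutation level.
\item $k$ is squarefree, $\gcd(k,\ell)=1$, and $\ell\not\equiv4\pmod 8$.
\end{enumerate}
\end{mainthm}

Thus the diagonal has to be controlled only at the primes whose square divides the size. The case $\ell=1$ contains (3). The case $k=1$ contains (4), and it shows that the second alternative in (5) occurs only for $n=4$. We also settle all cycle types with cycles of equal length. Say that a permutation has \emph{type $\ell^k$} if it consists of $k$ cycles of length $\ell$. By (1), only $\ell\geq2$ is of interest.

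\begin{mainthm}\label{thm:B}
Let $\ell\geq2$ and $k\geq1$. Suppose that condition \textup{(b)} holds, or that $\ell=2$ and $k$ is squarefree. Then every indecomposable cycle set with diagonal of type $\ell^k$ is of finite multipermutation level. In all other cases, there is an indecomposable irretractable cycle set with diagonal of type $\ell^k$.
\end{mainthm}

The main difficulty for $k>1$ is the following. The hypothesis gives control over the smallest orbits of a Sylow subgroup of the permutation group. But this subgroup may have larger orbits, and it need not act faithfully on the smallest ones, so its central and fixed elements may not be visible there. We work with minimal left ideals instead, and show that they are always visible on a single small orbit.

We first introduce \emph{frames}, which record what a cycle set looks like at one prime (Section~\ref{sec:frames}). We then show that the permutation groups in question have a property that we call \emph{tightness} (Section~\ref{sec:tight}). In Section~\ref{sec:axis} we sharpen Dietzel's prime-power theorems; the proof for powers of $2$ needs no computer search. Sections~\ref{sec:sub} and~\ref{sec:two} transfer information from one orbit to the whole frame. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:main}.

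\section{Preliminaries}\label{sec:prelim}

\subsection{Permutation groups}

All groups are finite and act from the left. For a prime $p$, we write $n_p$ for the largest power of $p$ dividing $n$. As usual, $O_p(G)$ and $O_{p'}(G)$ are the largest normal $p$-subgroup and $p'$-subgroup of $G$, and $G_x$ is a point stabilizer.

If all blocks of a partition have the same size, we call this size its \emph{width}. Let a $p$-group act transitively. Since maximal subgroups of $p$-groups are normal of index $p$, any two nested invariant partitions are joined by a chain of invariant partitions whose widths grow by factors of $p$. For the same reason, an invariant partition of width $p$ consists of the orbits of a permutation of order $p$ that commutes with the action.

Let $G\leq\Sym_X$ be solvable and transitive. For $K\trianglelefteq G$, let $X/K$ be the set of $K$-orbits. We call $K$ \emph{closed} if it is the kernel of the action on $X/K$; in particular, closed subgroups are always normal. The kernel of the action on any invariant partition is closed, and intersections of closed subgroups are closed. A \emph{step} is a pair $K<M$ of closed subgroups with no closed subgroup strictly between them. Chains of this kind are used for squarefree degree in \cite[Section 3]{CO}.

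\begin{lem}\label{lem:step}
If $K<M$ is a step, then the orbits of $M$ on $X/K$ have size $p^e>1$ for a prime $p$. If $M/K$ is a $p$-group, then it is elementary abelian.
\end{lem}

\begin{proof}
Let $V\leq M/K$ be a minimal normal subgroup of $G/K$. It is an elementary abelian $p$-group, and $M/K$ is the kernel of the action on its orbits. If $M/K$ is a $p$-group, it centralizes $V$, so it induces the same regular group as $V$ on each orbit.
\end{proof}

We then speak of a \emph{$p$-step}. We call $G$ \emph{tight} if $M/K$ is elementary abelian for all steps. If $G$ is tight and $K\leq M$ are closed, then $|M/K|$ has the same prime divisors as the size of the $M$-orbits on $X/K$. Hence the preimages of $O_p(G/K)$ and $O_{p'}(G/K)$ are closed. Moreover, $G/K$ is tight on $X/K$.

\subsection{Cycle sets and braces}

For the facts in this subsection, see \cite{Ru05,Ru07,CJO} or \cite[Section 1]{Di}.

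A \emph{cycle set} is a set $X$ with an operation $\ast$ such that all maps $\sigma_x:y\mapsto x\ast y$ are bijective and
\[
(x\ast y)\ast(x\ast z)=(y\ast x)\ast(y\ast z).
\]

\begin{convention*}
Cycle sets are finite and nonempty.
\end{convention*}

The \emph{diagonal} $T(x)=x\ast x$ is then bijective \cite[Theorem 2]{Ru05}. Identifying $x$ and $y$ whenever $\sigma_x=\sigma_y$ gives a cycle set $X_{\ret}$, the \emph{retraction}. We call $X$ \emph{retractable} if $|X_{\ret}|<|X|$, and \emph{of finite multipermutation level} if iterated retraction leads to a single point. The group $\G(X)$ generated by the permutations $\lambda_x=\sigma_x^{-1}$ is solvable \cite[Theorem 2.15]{ESS}, and $X$ is \emph{indecomposable} if it is transitive. In this case $X_{\ret}$ is indecomposable, and the fibres of $X\to X_{\ret}$ have equal size.

A \emph{brace} is a set $B$ with an abelian group operation $+$ and a group operation $\circ$ such that $\lambda_a(b)=a\circ b-a$ defines an action of $(B,\circ)$ by automorphisms of $(B,+)$. We often omit $\circ$; for an integer $j$, the symbol $ja$ is an additive multiple. A \emph{left ideal} is a $\lambda$-invariant additive subgroup $I$. It is also a multiplicative subgroup, and $a\circ I=a+I$. If a subset $\Sigma$ is invariant under $\lambda_a$ for all $a\in\Sigma$, then the sums of $j$ elements of $\Sigma$ are exactly the products of $j$ elements of $\Sigma$. So $\gen{\Sigma}_+=\gen{\Sigma}_\circ$. The primary components $B_p$ and $B_{p'}$ of $(B,+)$ are left ideals.

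The \emph{socle} $\Soc(B)$ is the kernel of $\lambda$, and $\Fix(B)$ is the left ideal of fixed points of $\lambda$. We have $\lambda_a(b)=aba^{-1}$ whenever $b\in\Soc(B)$ or $a\in\Fix(B)$. In particular, central elements of $\Fix(B)$ lie in $\Soc(B)$.

The group $\G(X)$ is a brace, additively generated by the $\lambda_x$, with $\lambda_g(\lambda_x)=\lambda_{g(x)}$. If its socle is nonzero, then $X$ is retractable. Surjections of cycle sets induce surjections of these braces.

Whenever the multiplicative group of a brace acts on a set $X$, we write $a\ast b=\lambda_a^{-1}(b)$ and $a\ast x=a^{-1}(x)$. Since $a+b=a\circ(a\ast b)$, we get
\begin{equation}\label{eq:basic}
(a+b)\ast x=(a\ast b)\ast(a\ast x),\qquad a\ast(b-a)=a^{-1}\circ b.
\end{equation}

\subsection{Endocabling}

We use the following results of Dietzel \cite{Di}.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} For a $\G(X)$-equivariant map $\Phi:X\to\G(X)$, put $T_\Phi(x)=\Phi(x)\ast x$. Then $T_{\Phi+\Psi}=T_\Phi T_\Psi=T_\Psi T_\Phi$ (Remark 2.21; this also follows from \eqref{eq:basic}).
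\item\label{D2} Elements of $\Fix(\G(X))$ commute with $T$ (Proposition 2.17).
\item\label{D3} Let $z$ be a central involution of a brace $B$, and put $\varphi=\id-\lambda_z$. Then $\varphi(g)=z-\lambda_g(z)$. The left ideal $\varphi(B)$ contains $2z$ but not $z$, and $\lambda_z$ acts on it as $-\id$. Moreover, $iz\circ jz=(i+j-2ij)z$ (Propositions 1.14, 2.15 and 2.16).
\item\label{D4} A fixed-point-free element of order $p$ in the holomorph $\Hol(\Z_{p^v})$ is a translation, or $p=2$ and it is a \emph{reflection} $y\mapsto\beta-y$ with $\beta$ odd (Lemmas 4.4 and 5.3).
\end{enumerate}

\section{Frames}\label{sec:frames}

A normal subgroup of $\G(X)$ does not in general give a quotient cycle set. The following notion retains only the $p$-primary part of the addition, and so allows more quotients.

\begin{defn}
A \emph{$p$-frame} consists of
\begin{enumerate}
\item a solvable transitive group $G\leq\Sym_X$, with a Sylow $p$-subgroup $P$ and a Hall $p'$-subgroup $Q$;
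\item an abelian group operation $+$ on $P$ and an action $\lambda$ of $G$ by automorphisms of $(P,+)$, such that the map $\pi:G\to P$, $bq\mapsto b$ ($b\in P$, $q\in Q$) satisfies
\[
\pi(gh)=\pi(g)+\lambda_g(\pi(h));
\]
\item a $G$-equivariant map $X\to P$, $x\mapsto\ov x$, whose image generates $(P,+)$.
\end{enumerate}
A \emph{submodule} is a $\lambda_G$-invariant subgroup of $(P,+)$. We put $t(x)=\ov x\ast x$.
\end{defn}

Actions on $P$ and on its submodules always refer to $\lambda$. We write $[H,U]$ for the additive span of the elements $\lambda_h(u)-u$ with $h\in H$, $u\in U$.

In a frame, $P$ is a brace and submodules are left ideals. By \eqref{eq:basic}, the operation $(x,y)\mapsto\ov x\ast y$ makes $X$ a cycle set, so $t$ is bijective. Also by \eqref{eq:basic}, for $j\geq0$, $a\in P$ and $x,x'\in X$,
\begin{gather}
t^j(x)=(j\ov x)\ast x,\qquad t^j(a\ast x)=(j\ov x\ast a)\ast t^j(x),\label{eq:t}\\
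\ov{\ov x\ast x'}-\ov{t(x)}=\ov x^{\,-1}\circ\ov{x'}.\label{eq:diff}
\end{gather}
If $w$ lies in a submodule $W$, then
\begin{equation}\label{eq:W}
\ov{w(x)}=w\circ\ov x-w\in w\circ\ov x\circ W.
\end{equation}

\begin{exa}\label{exa:frame}
An indecomposable cycle set $X$ has a $p$-frame with $G=\G(X)$, $P=G_p$, $Q=G_{p'}$ and $\ov x=\pi(\lambda_x)$. Since $b\circ q=b+\lambda_b(q)$, the map $\pi$ is the additive projection onto $G_p$. It is multiplication by a positive integer $\varepsilon$ with $\varepsilon\equiv1\pmod{|P|}$ and $\varepsilon\equiv0\pmod{|Q|}$. So $t=T^\varepsilon$, the diagonal of the $\varepsilon$-cabling of \cite{LRV}.
\end{exa}

For $K\trianglelefteq G$ we write $P_K=P\cap K$ and $Q_K=Q\cap K$, so that $K=P_KQ_K=Q_KP_K$.

\begin{lem}\label{lem:frame}
Let $K\trianglelefteq G$, $g\in G$, $q\in Q$ and $b\in P$.
\begin{enumerate}[label=\textup{\alph*)}]
\item $P_K$ is $\lambda_Q$-invariant. If $K\leq M\trianglelefteq G$, $M/K$ is a $p$-group and $b\in P_M$, then $qbq^{-1}\in\lambda_q(b)K$.
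\item $\pi(Kg)=P_K\circ\pi(g)$. In particular, $\lambda_q(b)\in P_K\circ b$ if $q\in Q_K$, and $O_{p'}(G)$ acts trivially on $P$.
\item The map $t$ permutes the orbits of $Q$, and the orbits of every submodule.
\item If $K$ is closed and $P_K$ is a submodule, then $G/K$, $X/K$ and $P/P_K$ form a $p$-frame.
\end{enumerate}
\end{lem}

\begin{proof}
Part a) follows from $\lambda_q(b)=\pi(qb)=\pi(qbq^{-1})$, and b) from $Kbq=P_Kb\,Q_Kq$. For c), write $q\ov x=\lambda_q(\ov x)q'$ with $q'\in Q$. Then $t(q(x))=\lambda_q(\ov x)^{-1}q(x)=q'(t(x))$. For submodules, use \eqref{eq:t}. In d), each $g\in K$ satisfies $\lambda_g(b)=\pi(gb)-\pi(g)\in b+P_K$ by b). So $\lambda$, $\pi$ and $x\mapsto\ov x$ pass to the quotients.
\end{proof}

Our source of socle elements is the next proposition.

\begin{pro}\label{pro:prime}
Let $K\leq P$ be a normal subgroup of $G$ that is a submodule and has orbits of size $p$. Then $K$ acts trivially on $P$, and $pK=0$.
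\end{pro}

\begin{proof}
The group $(K,\circ)$ is elementary abelian, so it suffices to prove the first claim. Let $J\trianglelefteq G$ be the kernel of the action of $K$ on $K$. By commutativity, $\lambda_g(h)-h=\lambda_h(g)-g$ for $g,h\in K$. Hence $J$ is also the set of fixed points of $K$ on $K$, so it is a nonzero submodule. It therefore has the same orbits as $K$. Let $x_1,\dots,x_s$ represent these orbits.

For $g\in J$ and $b\in P$, we have $\lambda_g(b)-b=\lambda_b(b^{-1}gb)-g\in J$, and this expression is additive in $g$. Choose homomorphisms $\tau_i:J\to\Z_p$ with kernels $J_{x_i}$. Then there are $u_i\in J$ with
\[
\lambda_g(\ov{x_i})-\ov{x_i}=\tau_i(g)u_i\qquad(g\in J).
\]
If some $u_i$ is zero, then $x\mapsto\ov x$ is constant on one $K$-orbit, hence on each, and we are done.

Suppose that all $u_i$ are nonzero. Draw an arrow $j\to i$ if $\tau_i(u_j)\neq0$. Every $u_j$ moves some point, so there is a directed cycle, possibly a loop. Let $C$ be a shortest one. Each $i\in C$ receives exactly one arrow from $C$, so $u=\sum_{j\in C}u_j$ satisfies $\tau_i(u)\neq0$ for $i\in C$. Choose integers $c_i$ with $c_i\tau_i(u)=-1$, and put $b=\sum_{i\in C}c_i\ov{x_i}$. Then $\lambda_u(b)=b-u$, that is, $u\circ b=b$. This forces $u=0$, a contradiction.
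\end{proof}

\section{Cyclic frames and tightness}\label{sec:tight}

In a $p$-frame, put $N=|X|_p$. The size of each $P$-orbit is a power of $p$ divisible by $N$, so some $P$-orbit has size exactly $N$.

\begin{defn}
A \emph{cyclic} frame is a frame together with a $P$-orbit $Z$ of size $N$ that is a cycle of $t$. We call $Z$ the \emph{axis}, and identify it with $\Z_N$ so that $t(y)=y+1$. The \emph{trace} of a normal subgroup or submodule $H$ is the partition of $Z$ into orbits of $P\cap H$.
\end{defn}

If $p$ divides the size of an indecomposable cycle set and $N$ divides all cycle lengths of $T$, then its $p$-frame is cyclic. Indeed, $t=T^\varepsilon$ preserves the $P$-orbits, and $p\nmid\varepsilon$.

By a \emph{congruence} we mean the partition of $\Z_N$ into residue classes modulo a divisor of $N$. By Lemma~\ref{lem:frame}c), \emph{the trace of a submodule is a congruence}.

\begin{lem}\label{lem:cyclic}
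In a cyclic frame, the following hold.
\begin{enumerate}[label=\textup{\alph*)}]
\item Every $Q$-orbit meets $Z$ in exactly one point, and $G_y=P_yQ_y$ for $y\in Z$.
\item The width of the trace of $K\trianglelefteq G$ is the $p$-part of the size of the $K$-orbits.
\item For every $p$-step $K<M$, the group $M/K$ is a $p$-group.
\end{enumerate}
\end{lem}

\begin{proof}
a) As $G=QP$, we have $X=QZ$. So there are at most $N$ orbits of $Q$, and $t$ permutes them transitively. Their common size is coprime to $p$, so there are exactly $N$. Comparing orders gives $G_y=P_yQ_y$.

b) For $y\in Z$, the group $P_y$ is a Sylow subgroup of $G_y$. Hence $P_y\cap K$ is a Sylow subgroup of $K_y$.

c) The group $P_M$ is transitive on each $M$-orbit in $X/K$. So $My=Q_KP_My$ for $y\in Z$. If $q\in Q_M$, then $q(y)\in Q_Ky'$ for some $y'\in Z$, and $y'=y$ by a). Since $Q$ normalizes $Q_M$ and $X=QZ$, the group $Q_M$ fixes every $K$-orbit. Thus $Q_M\leq K$.
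\end{proof}

By b), the quotients of a cyclic frame from Lemma~\ref{lem:frame}d) are cyclic, with the image of $Z$ as axis.

We now deal with the primes at which nothing is assumed about the diagonal. For squarefree $n$, the conclusion about Sylow subgroups below is due to Ced\'o and Okni\'nski \cite{CO}.

\begin{pro}\label{pro:tight}
Let $X$ be an indecomposable cycle set of size $n$, and let $G=\G(X)$. Suppose that $M/K$ is a $p$-group whenever $p^2\mid n$ and $K<M$ is a $p$-step. Then $G$ is tight. Moreover, $G_p$ acts trivially on itself for every prime $p$ with $n_p=p$.
\end{pro}

\begin{proof}
Fix any chain of steps from $1$ to $G$. We treat the primes with $n_p=p$ in decreasing order. For such a prime, the chain has exactly one $p$-step $K<M$. Any other step is an $r$-step with $r\neq p$. Its factor is an $r$-group if $r^2\mid n$ or, by induction, if $r>p$. Otherwise its factor is a permutation group with orbits of size $r<p$. Hence $K$ and $G/M$ are $p'$-groups.

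The solvable group $M/K$ has orbits of size $p$, so by Galois' theorem it embeds in a power of $\Hol(\Z_p)$. Thus $P=G_p$ is multiplicatively abelian, and there is an element $g$ of order $p$ in $\Fix(P)\subseteq\Soc(P)$. By Lemma~\ref{lem:frame}b), the group $\gen gK$ acts trivially on $P$. It is transitive on some $M$-orbit. So $x\mapsto\ov x$ is constant on this orbit, hence on every $M$-orbit, and $M$ acts trivially on $P$.

Now $\pi|_M$ is a homomorphism with kernel $Q_M$. The normal $p'$-subgroup $Q_M/K$ of $M/K$ acts trivially on orbits of size $p$, so $M/K$ is a $p$-group. Lemma~\ref{lem:step} finishes the proof.
\end{proof}

\section{Cycle sets of prime-power size \texorpdfstring{$N$}{N} whose diagonal is an \texorpdfstring{$N$}{N}-cycle}\label{sec:axis}

In this section, $N$ is a power of $p$, and $Y=\Z_N$ is a cycle set with $T(y)=y+1$ such that $\G(Y)$ is a $p$-group.

The axis $Z$ of a cyclic frame is such a cycle set under $(x,y)\mapsto\ov x\ast y$. Restriction to $Z$ is a brace homomorphism from $P_0=\gen{\ov y:y\in Z}_+$ onto $\G(Z)$ that sends $\ov y$ to $\lambda_y$, because $a+\ov y=a\circ\ov{a\ast y}$. We use this homomorphism tacitly to compute how elements of $P_0$ act on $Z$.

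\begin{defn}
We call $Y$ \emph{tame} if, for each divisor $m>1$ of $N$, the class of $x\ast y$ modulo $m$ depends only on $x$ modulo $m/p$ and $y$ modulo $m$.
\end{defn}

In this case every $\Z_m$ with $m\mid N$ is a tame quotient of $Y$.

\begin{thm}\label{thm:tame}
If $N\neq4$, then $Y$ is tame.
\end{thm}

For odd $p$, this is what the proof of \cite[Theorem 4.2]{Di} shows. For $p=2$ it sharpens \cite[Theorem 5.1]{Di}. We need three lemmas. For $N>1$, let $f$ be the translation $y\mapsto y+N/p$.

\begin{lem}\label{lem:centralizer}
A permutation of order $p$ that centralizes $\G(Y)$ is a power of $f$ or a reflection. If a reflection $z$ centralizes $\G(Y)$, then $\lambda_y+\lambda_{z(y)}$ fixes $y$, and $\delta_y=\lambda_y-\lambda_{z(y)}$ satisfies
\begin{equation}\label{eq:delta}
(j\delta_y)\ast y=y+2j.
\end{equation}
\end{lem}

\begin{proof}
If $c$ centralizes $\G(Y)$, then $\Phi(y)=\lambda_{c(y)}$ is equivariant and $T_\Phi=c^{-1}Tc$. By \ref{D1}, this commutes with $T$, so it lies in $\gen T$. Hence $c\in\Hol(\Z_N)$. The centralizer of a transitive group is semiregular, so \ref{D4} applies. For a reflection we have $T_\Phi=T^{-1}$, and the remaining claims follow from \ref{D1}.
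\end{proof}

\begin{lem}\label{lem:four}
If $N=4$ and a reflection $z$ centralizes $\G(Y)$, then $\delta_y=2\lambda_x$ for all $x,y\in Y$.
\end{lem}

\begin{proof}
Put $G=\G(Y)$. The elements $\lambda_y+\lambda_{z(y)}$ preserve both orbits of $z$. They generate a left ideal, whose orbits form a congruence, so they are zero. Hence $\delta_y=2\lambda_y\neq0$, and it remains to show that $|2G|=2$. We have $G\leq C_{\Sym_4}(z)$, which is dihedral of order $8$ with center $\gen z$. If $|2G|>2$, then $G$ is this group and $(G,+)\cong\Z_8$. As $\lambda_z=-\id$, the action $\lambda$ would embed $G$ in the abelian group $\Aut(\Z_8)$.
\end{proof}

The next notion explains the special role of the number $4$.

\begin{defn}\label{def:obstructed}
A cyclic $2$-frame with $N=4$ is \emph{obstructed} if there are a reflection $z$ of $Z$ commuting with $P$, points $y,y'\in Z$, and elements $a,h\in P$ such that
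\[
2a=0,\qquad h(y)=y,\qquad a-\lambda_h(a)=\ov{y'}-\ov{z(y')}.
\]
\end{defn}

\begin{lem}\label{lem:nolift}
In a cyclic $2$-frame with $N=8$, let $K\leq P$ be a closed subgroup and a submodule. Suppose that $K$ acts trivially on $P$ and that its trace is the congruence modulo $4$. Then the quotient frame by $K$ is not obstructed.
\end{lem}

\begin{proof}
The orbits of $K$ have size $2$, and $K\subseteq\Soc(P)$, so $2K=0$. Suppose that the quotient is obstructed. Lift $a,h$ to $P$, lift $y,y',z(y')$ to $y,y',y''\in Z$, and put $\delta=\ov{y'}-\ov{y''}$. Then $2a\in K$, and
\[
2\delta=2a-\lambda_h(2a)=(2a)\circ h\circ(2a)^{-1}\circ h^{-1}.
\]
Both $2a$ and $h$ preserve $\{y,y+4\}$, so $2\delta$ fixes $y$.

By Lemma~\ref{lem:four}, the image of $\delta-2\ov y$ in $\G(Z)$ lies in the kernel of $\G(Z)\to\G(\Z_4)$. This kernel has orbits of size at most $2$, and it lies in the socle because $\ov{x+4}=\ov x$ on $Z$. So it is annihilated by $2$. Hence $2\delta$ acts on $Z$ as $4\ov y$ does, and moves $y$. This is a contradiction.
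\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $N>1$ and $G=\G(Y)$. Since $\Fix(G)\neq0$, \ref{D2} gives $f\in\Fix(G)$. If $f$ is central, then $f\in\Soc(G)$. In that case the tameness condition holds for $m=N$, and $\Z_{N/p}$ is a quotient cycle set of the same kind. It therefore suffices to show that $f$ is central if $N\neq4$, and also if $N=4$ and $Y$ arises in this way from a cycle set of size $8$. By Lemma~\ref{lem:centralizer}, we may assume that $p=2$, $N\geq4$, and that the center of $G$ contains a reflection $z$. After relabelling, $z(y)=1-y$.

\emph{The case $N\geq8$.} As in \cite{Di}, consider $\varphi=\id-\lambda_z$, the left ideal $L=\varphi(G)$, and the multiplicatively abelian subbrace $B=\gen z_+$. We compute the action of $B$ directly. Put $s_j(x)=(jz)\ast x$. The multiplicative inverse of $\lambda_x$ is $-\lambda_{x+1}$, so \ref{D3} gives $\lambda_x\ast z=z+\delta_{x+1}$. By \eqref{eq:t}, \eqref{eq:basic} and \eqref{eq:delta},
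\[
s_j(x)+1=(jz+j\delta_{x+1})\ast(x+1)=(j\delta_{s_j(x+1)})\ast s_j(x+1)=s_j(x+1)+2j.
\]
Hence $s_j(x)=(1-2j)x+\beta_j$. As $s_j$ commutes with $z$, we get $\beta_j\equiv j\pmod{N/2}$. Since $N/4$ is even, $s_{N/4}^2=f$ and $f\in\gen{2z}_+$. Thus $B$ is transitive. So it has order $N$ and is its own centralizer in $\Sym_Y$. By \ref{D3}, its involutions are $f$, $z$ and $zf$, we have $B\cap L=\gen{2z}_+$, and $B$ is generated by $z$ and $B\cap L$.

A central involution of $L$ centralizes $B$, so it lies in $B\cap L$ and equals $f$. As $\lambda_f$ is conjugation by $f$, the kernel of the action of $G$ on $L$ contains $f$. This nontrivial normal subgroup contains a central involution of $G$, which lies in $B$. The elements $z$ and $zf$ act on $L$ as $-\id\neq\id$. So $f$ is central.

\emph{The case $N=4$.} If $f$ is not central, then $G$ is dihedral of order $8$ with center $\gen z$. So some $h\in G$ fixes $0$ and maps $2$ to $z(2)$. By Lemma~\ref{lem:four}, $a=\lambda_2-\lambda_0$ satisfies $2a=0$, and $a-\lambda_h(a)=\delta_2$. Thus the frame of $Y$ is obstructed. This contradicts Lemma~\ref{lem:nolift}, applied to the cycle set of size $8$ and the kernel of its action on $Y$.
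\end{proof}

For $p=2$, we call an invariant partition of $\Z_N$ \emph{mixed} if its blocks contain both even and odd elements. For odd $p$, no partition is called mixed.

\begin{lem}\label{lem:blocks}
Let $Y$ be tame, and let $\B$ be a $\G(Y)$-invariant partition of width $\omega$. If $\B$ is not mixed, it is a congruence. If it is mixed, it is refined by the congruence of width $\omega/2$.
\end{lem}

\begin{proof}
Suppose that $\B$ is not mixed and $\omega>1$. It is refined by the orbits of a permutation of order $p$ centralizing $\G(Y)$. Reflections change parity, so these are the orbits of $f$. Pass to $\Z_{N/p}$ and use induction. If $\B$ is mixed, intersect it with the congruence modulo $2$, which is invariant.
\end{proof}

\section{Submodules of tight cyclic frames}\label{sec:sub}

\begin{convention*}
In this section and the next, we work in a cyclic $p$-frame whose group is tight and whose axis is tame. These properties pass to quotient frames.
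\end{convention*}

Our aim is the following theorem. Its proof is completed in Section~\ref{sec:two}.

\begin{thm}\label{thm:local}
We have $NP=0$. If $N>1$ and $O_{p'}(G)=1$, then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a closed subgroup $K\leq P$ that is a submodule, acts trivially on $P$, and has the congruence of width $p$ as its trace.
\item $N=4$ and the frame is obstructed.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:local}
If $N\notin\{1,4\}$, then $\ov{y+N/p}=\ov y$ for $y\in Z$. Moreover, there are normal subgroups $1=K_0\leq\dots\leq K_s=G$ such that
\begin{equation}\label{eq:chain}
P_{K_i}\text{ is a submodule and }[K_i,P]\subseteq P_{K_{i-1}}\qquad(1\leq i\leq s).
\end{equation}
\end{cor}

\begin{proof}
Factor out alternately $O_{p'}$ and a subgroup as in (i), until the group is trivial. Factoring out $O_{p'}$ changes neither $P$ nor $Z$. Case (ii) never arises, by Lemma~\ref{lem:nolift}.
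\end{proof}

We will use the following consequence of tightness and Lemma~\ref{lem:cyclic}b). If $K\leq M$ are closed with traces of widths $\omega,\omega'$, then
\begin{equation}\label{eq:exp}
\text{the multiplicative exponent of }P_M/P_K\text{ divides }\omega'/\omega.
\end{equation}

The first lemma says that submodules are detected on the axis.

\begin{lem}\label{lem:spread}
Let $K$ be closed, and let $W$ be a submodule.
\begin{enumerate}[label=\textup{\alph*)}]
\item If the trace of $W$ refines that of $K$, then $W\leq K$. In particular, a nonzero submodule acts nontrivially on $Z$.
\item Let $M\geq K$ be closed with $M/K$ a $p$-group, and let $\B$ be a $P$-invariant partition of $Z$ between the traces of $K$ and $M$. Then the $Q$-translates of the sets $KB$ $(B\in\B)$ form a $G$-invariant partition $\widehat\B$ of $X$ that induces $\B$ on $Z$. If the trace of $W$ refines $\B$, then $W$ fixes all blocks of $\widehat\B$.
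\end{enumerate}
\end{lem}

\begin{proof}
We begin with the partition in b). Let $y,y'\in B$ and $q\in Q_y$. Then $q(y')\in My=Q_KP_My$, and Lemma~\ref{lem:cyclic}a) gives $q(y')\in Q_Ky'$. So the stabilizer of $KB$ contains $G_y=P_yQ_y$. It also contains $K$ and the stabilizer of $B$ in $P$, so it is transitive on $KB$. Hence $KB$ is a block of $G=QP$. Since $KB=Q_KB$, we have $KB\cap Z=B$.

Suppose that the trace of $W$ refines $\B$ and that $W\leq M$. By Lemma~\ref{lem:frame}a), $Q$ normalizes $WK$. This group fixes all sets $KB$, hence all their $Q$-translates. So b) follows from a) for $M$.

We prove a) by downward induction on $K$, the case $K=G$ being trivial. Take a step $K<M$. By induction, $W\leq M$. If $M/K$ is a $p'$-group, then $W\leq K$. Otherwise the previous paragraph, with $\B$ the trace of $K$, shows that $W$ fixes all $K$-orbits.
\end{proof}

\begin{lem}\label{lem:closure}
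Let $W$ be a submodule with trace of width $\omega$, and let $K$ be a closed subgroup whose trace refines that of $W$. Let $M$ be the smallest closed subgroup containing $K$ and $W$. Then the trace of $M$ either equals that of $W$ or is mixed of width $2\omega$.
\end{lem}

\begin{proof}
We may assume $M\neq K$. Choose a step $K'<M$ with $K\leq K'$. Then $W\not\leq K'$, so this is a $p$-step. Let $\omega'$ be the width of the trace of $M$, and choose a $P$-invariant partition $\B$ of width $\omega'/p$ between the traces of $K'$ and $M$. The kernel of the action on $\widehat\B$ is $K'$. By Lemma~\ref{lem:spread}b), the trace of $W$ does not refine $\B$. So Lemma~\ref{lem:blocks} gives $\omega'/p<\omega$, unless $\B$ is mixed and $\omega'/2=\omega$.
\end{proof}

\begin{lem}\label{lem:good}
Let $K,M,\B$ be as in Lemma~\textup{\ref{lem:spread}b)}. Let $H\geq K$ be a normal subgroup of $G$ containing a submodule $W$ whose trace is refined by $\B$. Then some submodule $I\leq H$ contains $P_K$ and all differences $\ov{x'}-\ov x$ with $x,x'$ in a common block of $\widehat\B$.

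In particular, if a closed subgroup $K$ contains a submodule with the same trace, then $P_K$ is a submodule.
\end{lem}

\begin{proof}
Let $x,x'$ lie in a common block. We claim that $\ov{x'}\in\pi(H\ov x)=P_H\circ\ov x$. This condition is preserved when an element of $Q$ is applied to $x$ and $x'$, so we may assume $x\in Z$. Then $x'=qw(x)$ with $q\in Q_K$ and $w\in W$. The claim follows from \eqref{eq:W} and Lemma~\ref{lem:frame}b).

The map $(x,x')\mapsto(t(x),\ov x\ast x')$ permutes the pairs lying in a common block. So \eqref{eq:diff} shows that all the differences lie in $H$. They form a $\lambda_G$-invariant set, and hence generate a submodule $D\leq H$. As $[K,P]\subseteq D$, the map $\pi$ induces a homomorphism $K\to P/D$, and $\lambda_g(\pi(h))\equiv\pi(ghg^{-1})\pmod D$ for $h\in K$, $g\in G$. Thus $I=P_K+D=P_K\circ D$ is a submodule contained in $H$. For the last statement, take $H=M=K$.
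\end{proof}

For a submodule $W$, let $\widehat W$ be the smallest closed subgroup containing it.

\begin{lem}\label{lem:minimal}
Let $W$ be a minimal nonzero submodule. Then either its trace has width $p$, or $p=2$, its trace has width $4$, and $(N/4)\ov y\notin\widehat W$ for $y\in Z$.
\end{lem}

\begin{proof}
We first show that $\widehat W$ acts trivially on $W$. Let $K$ be maximal among the closed subgroups that act trivially on $W$. We claim that $W\leq K$. If $K\neq G$, take a step $K<M$. As $M$ acts nontrivially on the simple module $W$, the group $M/K$ is a $p'$-group and $W=[Q_M,W]$. For $q\in Q_M$ and $w\in W$, Lemma~\ref{lem:frame}b) gives $\lambda_q(w)=g\circ w=g+w$ with $g\in P_M=P_K$. So $\lambda_q(w)-w\in W\cap K$. The operations $+$ and $\circ$ agree on $W\cap K$, and the claim follows.

In particular, $+$ and $\circ$ agree on $W$, which is a vector space over $\Z_p$. Let $p^s$ be the width of its trace, so $s\geq1$ by Lemma~\ref{lem:spread}a). Identify the orbit of $y\in Z$ with $W/W_y\cong\Z_p^s$ by $w\mapsto w\ast y$. The map $t^{N/p^s}$ acts on this orbit as a $p^s$-cycle. By \eqref{eq:t} it is affine, with linear part induced by $w\mapsto((N/p^s)\ov y)\ast w$.

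So there is a unipotent matrix of size $s+1$ and order $p^s$ over $\Z_p$. This requires $p^{s-1}\leq s$, that is, $s=1$ or $p^s=4$. A $4$-cycle on $\Z_2^2$ is not a translation, so in the second case $(N/4)\ov y$ acts nontrivially on $W$.
\end{proof}

\section{The prime \texorpdfstring{$2$}{2}}\label{sec:two}

For odd $p$, the lemmas above suffice to prove Theorem~\ref{thm:local}. For $p=2$ we must deal with mixed partitions and with minimal submodules of width $4$. We will need the same arguments on $X$ and on a quotient of $X$, so we use the following setting. Until the proof of Theorem~\ref{thm:local}, let $p=2$.

\begin{defn}
A \emph{level} is a triple $(K,m,I)$ with the following properties.
\begin{enumerate}
\item $K$ is closed and $O_{2'}(G/K)=1$. We define $R$ by $R/K=O_2(G/K)$.
\item $m\geq4$ divides $N$. The congruence $\Cg$ modulo $m$ is $P$-invariant and lies between the traces of $K$ and $R$, and $K$ is the kernel of the action on $X'=\widehat\Cg$.
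\item $I$ is a submodule whose trace is not mixed. It contains $P_K$ and all $\ov{x'}-\ov x$ with $x,x'$ in a common block of $\widehat\Cg$.
\end{enumerate}
\end{defn}

For example, $(1,N,0)$ is a level if $N\geq4$ and $O_{2'}(G)=1$.

Fix a level, and let $\equiv$ between elements of $P$ denote congruence modulo $I$. The image $Z'=\Z_m$ of $Z$ is a $P$-orbit in $X'$, and $X'=QZ'$. For $y\in Z'$, we define $\ov y$ by means of a representative in $Z$; modulo $I$, the choice does not matter. For a reflection $z$ of $Z'$ commuting with $P$, we write $\delta_y=\ov y-\ov{z(y)}$. Then \eqref{eq:delta} holds in $Z'$.

Since $R\neq K$, the orbits of $R$ on $Z'$ are nontrivial. By Lemmas~\ref{lem:centralizer} and~\ref{lem:blocks}, one of the following cases occurs.
\begin{enumerate}[label=(\Roman*)]
\item The orbits of $R$ on $Z'$ are those of a reflection $z$ commuting with $P$.
\item They have size at least $4$, and the congruence modulo $m/2$ is not $P$-invariant.
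\item The congruence modulo $m/2$ is $P$-invariant and refines the trace of $R$.
\end{enumerate}
In case (III), if a submodule $W$ has the congruence modulo $m/2$ as its trace, then so does $\widehat W$, by Lemma~\ref{lem:spread}b). We now examine the other two cases.

\begin{lem}\label{lem:I}
In case \textup{(I)}, we have $2\delta_y\equiv0$ for all $y\in Z'$. If the level is $(1,N,0)$, then $N=4$ and the frame is obstructed.
\end{lem}

\begin{proof}
The group $V=R/K$ has orbits of size $2$ on $X'$, so it is elementary abelian and $R\neq G$. Extend $z$ to the involution of $X'$ with these orbits; it commutes with $G$. Let $M/R$ be a minimal normal subgroup of $G/R$. It has odd order. Put $S=Q_M$. Then $V=[V,S]\times C_V(S)$ under conjugation, and $[V,S]\neq1$ because $O_{2'}(G/K)=1$. Let $R_1$ be the preimage of $[V,S]$ in $P$. Then $M_1=R_1S$ is the normal subgroup of $G$ generated by $K$ and the conjugates of $S$.

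By Lemma~\ref{lem:frame}a), a $\lambda_Q$-invariant subset of $R_1$ that fixes $Z'$ pointwise lies in $K$. As $I$ preserves parity, this gives $I\cap R_1=P_K$. More generally,
\begin{equation}\label{eq:meet}
U_0\cap R_1=P_K\quad\text{for each submodule $U_0\supseteq I$ such that $S$ acts trivially on $U_0/I$.}
\end{equation}
Indeed, for $e\in U_0\cap R_1$ and $s\in S$ we have $e^{-1}\circ\lambda_s(e)\in I\cap R_1$. So $eK$ lies in $C_V(S)\cap[V,S]=1$.

In particular, $S$ acts nontrivially on $P/I$. Choose a submodule $U\supseteq I$ that is minimal subject to $S$ acting nontrivially on $U/I$. By coprime action, $U=[M_1,U]+I$. The submodules $2U+I$ and $U_0=[R,U]+I$ are proper in $U$, so $M_1$ acts trivially on them modulo $I$. Hence $2U\subseteq[M_1,2U]+I=I$.

Put $E=U\cap R_1$. For $e\in E$ and $u\in U$ we have $e\circ u\in e+u+U_0$. Therefore $E\circ U_0=E+U_0$ is an additive subgroup. It contains $[S,U]$, since $\lambda_s(u)\in E\circ u$ by Lemma~\ref{lem:frame}b). Thus $U=E\circ U_0$, and so $E\not\leq K$. As $E$ is $\lambda_Q$-invariant, some $e\in E$ maps some $x\in Z'$ to $z(x)$.

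Put $y=x+1$, $u=\ov x\ast e\in U$ and $r=\ov x^{\,-1}e\,\ov x\in R_1$. Then $r$ exchanges $y$ and $z(y)$, and
\[
r=\ov x\ast\bigl(e+\lambda_e(\ov x)-\ov x\bigr)\equiv u-\delta_y.
\]
Since $r\circ r\in P_K$, it follows that $r\circ u\equiv r\circ r+\lambda_r(\delta_y)\equiv-\delta_y$. But $r\circ u\in R_1\circ U_0=R_1+U_0$. So there are $r'\in R_1$ and $u_0\in U_0$ with
\[
r'=u_0-\delta_y.
\]
If $r'$ moved $y$, then $r'\circ\ov{z(y)}\equiv r'+\ov y=\ov{z(y)}+u_0$. A conjugate of $r'$ would then lie in $U_0\cap R_1=P_K$ by \eqref{eq:meet}, which is absurd. So $r'$ fixes $y$ and $z(y)$. Hence $\lambda_{r'}(r')\equiv r'$, and $2r'\equiv r'\circ r'\equiv0$. As $2u_0\equiv0$, we get $2\delta_y\equiv0$. By transitivity of $P$, this holds for all $y\in Z'$.

Now let the level be $(1,N,0)$. Then $N=4$ by \eqref{eq:delta}. The group $S$ acts trivially on the submodule of $R$-fixed elements. For otherwise we could choose $U$ inside it, and then $U=E\leq R$ would have as its trace a nontrivial congruence refining the orbits of $z$. Since $2\delta_y=0$, the group $R$ fixes $\delta_y$ and $2\ov y$ for $y\in Z$. So $S$ fixes them too.

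As $S$ does not centralize $R$, there are $h\in R$, $s\in S$ and $y\in X$ such that $h$ fixes $y$ and moves $s(y)$. After conjugating by an element of $Q$, we have $y\in Z$. Then $a=\ov{s(y)}-\ov y$ satisfies $2a=0$ and $a-\lambda_h(a)=\lambda_s(\delta_y)=\delta_y$.
\end{proof}

\begin{lem}\label{lem:II}
In case \textup{(II)}, let $y\in Z'$, $y'=y+m/2$ and $a=\ov{y'}-\ov y$.
\begin{enumerate}[label=\textup{\alph*)}]
\item There are a reflection $z$ of $Z'$, commuting with $P$ and preserving each $R$-orbit, and an element $h\in P$ fixing $y$, such that $a-\lambda_h(a)\equiv\delta_{y'}$.
\item If some submodule $W$ has the congruence modulo $m/2$ as its trace, then $2a\equiv0$ and $2\delta_{y'}\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Choose nested $P$-invariant partitions $\B_2,\B_4$ of $Z'$, of widths $2$ and $4$, that refine the $R$-orbits. By Lemmas~\ref{lem:centralizer} and~\ref{lem:blocks}, $\B_2$ consists of the orbits of a reflection $z$, and the block of $y$ in $\B_4$ is $\{y,y',z(y),z(y')\}$. The transitive subgroup $P_0$ preserves the congruence modulo $m/2$, and $P$ does not. So some $h\in P$ fixes $y$ and moves $y'$. Necessarily $h(y')=z(y')$.

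b) By Lemma~\ref{lem:spread}, $W\leq R$, and the $Q$-translates of the blocks of $\B_4$ form a $G$-invariant partition of $X'$. The elements of $R/K$ that induce an even permutation on each of these blocks form a normal subgroup $V$ of $G/K$ of exponent at most $2$. Elements of $W$ commute with $z$ and preserve each class modulo $m/2$, so they act evenly on the blocks of $\B_4$. Since $Q$ normalizes $WK$, we get $WK/K\leq V$.

By \eqref{eq:diff} and \eqref{eq:W}, $a$ is a product of two conjugates of elements of $W$. Hence $a\circ a\in P_K$. By tameness, $a$ acts trivially on $Z'$. So $\lambda_a(a)\equiv a$ and $2a\equiv a\circ a\equiv0$. Now apply a).
\end{proof}

\begin{pro}\label{pro:width}
Suppose that $O_{2'}(G)=1$, and that the first assertion of Theorem~\textup{\ref{thm:local}} holds for all smaller values of $N$. Then the trace of every minimal nonzero submodule $W$ has width $2$.
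\end{pro}

\begin{proof}
Otherwise the width is $4$, and $(N/4)\ov y\notin\widehat W$ for $y\in Z$, by Lemma~\ref{lem:minimal}. If $\widehat W$ had the same trace as $W$, we could form the quotient frame by Lemma~\ref{lem:good}, and the hypothesis would give $(N/4)P\leq\widehat W$. So the trace of $\widehat W$ is mixed of width $8$, by Lemma~\ref{lem:closure}. If $N=8$, then $P\leq\widehat W$ by \eqref{eq:exp}, a contradiction.

Let $N=16$. Then $P/P_{\widehat W}$ is an elementary abelian multiplicative group. By \eqref{eq:W}, the class $\psi(y)$ of $\ov y$ in it depends only on $y$ modulo $4$. By tameness, $\ov y\ast(y+2)$ and $\ov{y+2}\ast y$ are congruent to $y+3$ and $y+1$ modulo $4$. Writing $\ov y+\ov{y+2}$ as a product in two ways, we obtain
\[
\psi(y)\psi(y+3)=\psi(y+2)\psi(y+1).
\]
Hence $4\ov y=\ov y\circ\ov{y+1}\circ\ov{y+2}\circ\ov{y+3}\in\widehat W$, again a contradiction.

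Let $N\geq32$, and consider the level $(1,N,0)$. Case (I) is excluded by Lemma~\ref{lem:I}. In case (II), the element $a$ of Lemma~\ref{lem:II} lies in $\widehat W$ by \eqref{eq:diff} and \eqref{eq:W}. It acts trivially on $Z$, so its additive multiples are its powers. Thus $8a=0$ by \eqref{eq:exp}. Then $8\delta_{y'}=0$, and \eqref{eq:delta} gives $N\leq16$. So we are in case (III).

We now construct a level with $m=N/2$. Let $\Cg$ be the congruence modulo $N/2$. Form $\widehat\Cg$ with respect to $1\leq O_2(G)$, let $K_0$ be the kernel of the action on it, and define $K$ by $K/K_0=O_{2'}(G/K_0)$. Either $K_0=K=1$, or the trace of $K$ is $\Cg$. In both cases $K$ and $N/2$ satisfy the first two conditions for a level. By Lemma~\ref{lem:closure}, the smallest closed subgroup $H$ containing $K$ and $W$ has the same trace as $\widehat W$. Take $I\leq H$ from Lemma~\ref{lem:good}. Its trace is a congruence that refines a mixed partition of width $8<N$, so it has width at most $4$. Hence $(K,N/2,I)$ is a level.

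This level is not in case (III), since $W$ and $\widehat W$ have different traces. By Lemmas~\ref{lem:I} and~\ref{lem:II}b), some $2\delta_y$ lies in $I$. So \eqref{eq:delta} shows that $N/4$ divides $4$. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $p$ be arbitrary again. We use induction on $N$. If $N=1$, then $P=0$ by tightness. Let $N>1$. After factoring out $O_{p'}(G)$, we may assume that this group is trivial. Let $W$ be a minimal nonzero submodule. By Lemma~\ref{lem:minimal} and Proposition~\ref{pro:width}, its trace has width $p$.

Suppose that $K=\widehat W$ has the same trace. A chain of steps from $1$ to $K$ contains exactly one $p$-step, and it begins with it. By minimality of $\widehat W$, this is the only step, so $K\leq P$. By Lemma~\ref{lem:good}, $K$ is a submodule. Proposition~\ref{pro:prime} gives (i) and $pK=0$. By induction $(N/p)P\subseteq K$, so $NP=0$.

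Otherwise $p=2$ and $N\geq4$ by Lemma~\ref{lem:closure}, and the level $(1,N,0)$ is in case (I) or (II). By Lemmas~\ref{lem:I} and~\ref{lem:II} and by \eqref{eq:delta}, we have $2\delta_y=0$ for all $y\in Z$, $N=4$, and the frame is obstructed.

It remains to show that $4P=0$. Let $\B$ be the orbit partition of the reflection $z$ from these lemmas. Form $\widehat\B$ with respect to $1\leq R$, and let $K$ be the kernel of the action on it. In case (I), $K=R$. In case (II), $P=R$ has orbits of size $2$ on $\widehat\B$. In both cases all squares in $(P,\circ)$ lie in $K$. By Lemma~\ref{lem:centralizer}, $b=\ov y+\ov{z(y)}$ fixes $y$ and $z(y)$. So
\[
4\ov y=2b=b\circ b\in K.
\]
As $P_K$ is $\lambda_Q$-invariant, it follows that $4P\leq K$. The trace of $4P$ is then a congruence refining $\B$, so it is trivial. By Lemma~\ref{lem:spread}a), $4P=0$.
\end{proof}

\section{Cycle sets whose diagonal has prescribed cycle lengths}\label{sec:main}

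\subsection{Finite multipermutation level}

Let $X$ be an indecomposable cycle set of size $n$, and let $G=\G(X)$. By Lemma~\ref{lem:frame}b), applied at the other primes, $O_p(G)$ acts trivially on $G_{p'}$; see also \cite{CO,Di26}. Consequently,
\begin{equation}\label{eq:socle}
\text{elements of $O_p(G)$ that act trivially on $G_p$ lie in $\Soc(G)$.}
\end{equation}

\begin{thm}\label{thm:main}
Suppose that $n\not\equiv4\pmod8$, and that
\begin{equation}\label{eq:H}
\text{$n_p$ divides all cycle lengths of $T$, for each prime $p$ with $p^2\mid n$.}
\end{equation}
Then $X$ is of finite multipermutation level.
\end{thm}

\begin{proof}
Under \eqref{eq:H}, the $p$-frame of $X$ is cyclic whenever $p^2\mid n$. By Lemma~\ref{lem:cyclic}c) and Proposition~\ref{pro:tight}, $G$ is tight. By Theorem~\ref{thm:tame}, Corollary~\ref{cor:local} applies to these frames unless $n_p=4$.

A retraction of $X$ may have size congruent to $4$ modulo $8$, so we induct over a larger class. Call an indecomposable cycle set \emph{admissible} if it satisfies \eqref{eq:H} and, in case $4$ divides its size, its $2$-frame has a chain as in \eqref{eq:chain}. The given cycle set is admissible.

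If $X$ is admissible, then so is $X_{\ret}$. Indeed, let $s$ be the size of the fibres. The preimage of a diagonal cycle of length $c$ in $X_{\ret}$ is a union of cycles of $T$. So $n_p\mid sc$ whenever $p^2\mid n$, which gives \eqref{eq:H} for $X_{\ret}$. A chain as in \eqref{eq:chain} passes to the quotient brace $\G(X_{\ret})$.

It remains to show that an admissible $X$ with $n>1$ is retractable. If $O_p(G)\neq1$ for a prime with $n_p=p$, this follows from Proposition~\ref{pro:tight} and \eqref{eq:socle}.

Suppose that $O_p(G)\neq1$ for an odd prime with $p^2\mid n$. In the $p$-frame, the trace of $O_p(G)$ is a nontrivial congruence by Lemma~\ref{lem:blocks}. So $y\in Z$ and $y'=y+N/p$ lie in the same $O_p(G)$-orbit, and $\lambda_y,\lambda_{y'}$ have the same component in $G_{p'}$. By Corollary~\ref{cor:local}, they also have the same component in $G_p$. Hence $\lambda_y=\lambda_{y'}$.

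In the remaining case, $O_{2'}(G)=1$ and $4\mid n$. Let $K$ be the first nontrivial term of the chain \eqref{eq:chain} in the $2$-frame. It acts trivially on $P$, so $\pi|_K$ is a homomorphism with kernel $Q_K$. This normal Hall subgroup of $K$ lies in $O_{2'}(G)=1$. Thus $K\leq O_2(G)$, and $K\leq\Soc(G)$ by \eqref{eq:socle}.
\end{proof}

\begin{thm}\label{thm:involution}
If $T$ is a fixed-point-free involution and $n/2$ is squarefree, then $X$ is of finite multipermutation level.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume $n_2=4$. If $|X_{\ret}|$ is not squarefree, then the fibres have odd size, and the diagonal of $X_{\ret}$ is again a fixed-point-free involution. So it suffices to prove that $X$ is retractable. By Example~\ref{exa:frame}, $t=T$ in the $2$-frame, and $t=\id$ in the $p$-frame for odd $p$. The symbols $P$, $Q$ and $\ov x$ refer to the $2$-frame.

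Suppose that $K<M$ is a $2$-step and that $M/K$ is not a $2$-group. Then the orbits of $M$ on $X/K$ have size $4$. So $Q$ is transitive on $X/M$, and $Q_K$ is transitive on each $K$-orbit. The group $Q_M$ has orbits of sizes $1$ and $3$ on one, hence on each, $M$-orbit in $X/K$. Thus $Q$ has two orbits on $X$, of the distinct odd sizes $n/4$ and $3n/4$. By Lemma~\ref{lem:frame}c), $T$ preserves both, so it has a fixed point. This contradiction shows that Proposition~\ref{pro:tight} applies. Hence $G$ is tight, and by \eqref{eq:socle} we may assume $O_{2'}(G)=1$.

Take a chain of steps from $1$ to $G$, with last step $K<G$. The abelian group $G/K$ is regular on $X/K$. For odd $p$, the group $G_p$ is generated by elements with fixed points, so $G_p\leq K$. Thus $|G/K|\in\{2,4\}$. If $|G/K|=4$, then $K=1$ and $0\neq\Fix(G)\subseteq\Soc(G)$.

Let $|G/K|=2$. The first step $1<R$ is then the only other $2$-step, so $R=P_K$ and its orbits have size $2$. A $P$-orbit $Z$ of size $4$ meets each of the two $K$-orbits in a pair. Being a fixed-point-free involution, $T$ either preserves both pairs or exchanges them. So either all or none of the $\ov y$ ($y\in Z$) lie in $R$. The same holds on $X=QZ$, because $R$ is $\lambda_Q$-invariant. As $R\neq P$, none of the $\ov x$ lies in $R$. Hence $R$ consists of the sums of an even number of elements $\ov x$, and it is a submodule. By Proposition~\ref{pro:prime} and \eqref{eq:socle}, $R\leq\Soc(G)$.
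\end{proof}

\subsection{Irretractable examples}

We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement.

For $c\geq2$ and $d\geq1$, let $Y(c,d)$ be the group $\Z_c\times\Z_d$ with the operation
\[
(a,x)\ast(b,y)=(b+1,\;y+[a\neq b]).
\]
This is a cycle set of the kind studied in \cite{JP}. Translations are automorphisms of it, and its diagonal is the translation by $(1,0)$. It is indecomposable, because $\sigma_{(b,0)}^{-1}\sigma_{(b+1,0)}$ maps $(b,y)$ to $(b,y+1)$.

The next two constructions are variations of those in \cite{COsimple} and \cite{BCJO}, respectively. In both, $Y=Y(c,d)$ and $p$ is a prime.

\begin{exa}\label{exa:one}
Let $p\mid c$ and $u=(c/p,0)\in Y$. On $Y\times\Z_p$, put
\[
(i,x)\ast(j,y)=(i\ast j+xu,\;y+[i=j]).
\]
For $\xi=(i,x)$, $\eta=(j,y)$ and $\zeta=(h,z)$, we find
\[
(\xi\ast\eta)\ast(\xi\ast\zeta)=\bigl((i\ast j)\ast(i\ast h)+(x+y+[i=j])u,\;z+[i=h]+[j=h]\bigr).
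\]
This is symmetric in $\xi$ and $\eta$, so we have a cycle set. The second component of $\sigma_{(i,x)}$ determines $i$, and the first then determines $x$. So it is irretractable.

Its permutation group is transitive on $Y$ and commutes with the translations of $\Z_p$. If it were intransitive, an orbit would be the graph of a function $\theta:Y\to\Z_p$ with $\theta(i\ast j)=\theta(j)+[i=j]$. Summing over $j$ gives $0=1$. So the cycle set is indecomposable.

We have $T(i,x)=(i+(1,0)+xu,\,x+1)$. Hence every cycle of $T$ has length $p$ times the order of $p+\binom p2\frac cp$ in $\Z_c$.
\end{exa}

\begin{exa}\label{exa:two}
Let $\gamma\in\{0,1\}$. On $Y\times\Z_p\times\Z_p$, put
\[
(i,a,x)\ast(j,b,y)=\bigl(i\ast j,\;b+\gamma+[i\neq j]x,\;y+[i=j][a\neq b]\bigr).
\]
For $\xi=(i,a,x)$, $\eta=(j,b,y)$ and $\zeta=(h,e,z)$, the last two components of $(\xi\ast\eta)\ast(\xi\ast\zeta)$ are
\begin{gather*}
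e+2\gamma+[i\neq h]x+[j\neq h]y+[i=j\neq h][a\neq b],\\
z+[i=h][a\neq e]+[j=h][b\neq e].
\end{gather*}
Both are symmetric in $\xi$ and $\eta$, so we have a cycle set. The third component of $\sigma_{(i,a,x)}$ determines $(i,a)$, and the second then determines $x$. So it is irretractable.

At the point $(j,b,y)$, the permutation $\sigma_{(i,0,0)}^{-1}\sigma_{(i,0,1)}$ with $i\neq j$ adds $1$ to $b$, and $\sigma_{(j,b,0)}^{-1}\sigma_{(j,b+1,0)}$ adds $1$ to $y$. So the cycle set is indecomposable.

We have $T(i,a,x)=(i+(1,0),\,a+\gamma,\,x)$. All cycles have length $c$ if $\gamma=0$, and length $\operatorname{lcm}(c,p)$ if $\gamma=1$.
\end{exa}

\begin{pro}\label{pro:examples}
Let $\ell\geq2$. There is an indecomposable irretractable cycle set with diagonal of type $\ell^k$ in each of the following cases: $k$ is not squarefree; $\ell\equiv4\pmod8$; $\ell\geq3$ and $\gcd(k,\ell)>1$.
\end{pro}

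\begin{proof}
The rows of the following table cover all these cases.
\[
\begin{array}{l|c|c|l}
\text{condition}&\text{Example}&(c,d)&\text{other parameters}\\ \hline
p^2\mid k&\ref{exa:two}&(\ell,\,k/p^2)&\gamma=0\\
\ell\equiv4\pmod8&\ref{exa:one}&(\ell/2,\,k)&p=2\\
p\text{ odd},\ p\mid\gcd(k,\ell)&\ref{exa:one}&(\ell,\,k/p)&\\
k\text{ even},\ 8\mid\ell&\ref{exa:one}&(\ell,\,k/2)&p=2\\
k\text{ even},\ \ell\equiv2\pmod4,\ \ell>2&\ref{exa:two}&(\ell/2,\,k/2)&p=2,\ \gamma=1
\end{array}
\]
In each row the size is $k\ell$. In the second row, $2+\ell/4$ generates $\Z_{\ell/2}$. In the third, $p+\binom p2\frac\ell p=p$ has order $\ell/p$ in $\Z_\ell$. In the fourth, $2+\ell/2$ has order $\ell/2$ in $\Z_\ell$. So in each row all cycles have length $\ell$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $n=k\ell$. If (b) holds, then $n\not\equiv4\pmod8$, and $n_p\mid\ell$ whenever $p^2\mid n$. So (a) follows from Theorem~\ref{thm:main}. Together with Theorem~\ref{thm:involution} and Proposition~\ref{pro:examples}, this proves Theorem~\ref{thm:B}.

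Suppose that (b) fails. If $\ell\geq3$, then Proposition~\ref{pro:examples} shows that (a) fails. If $\ell\leq2$, then $p^2\mid n$ for some prime $p$. For $p=2$, apply the proposition to the type $4^{n/4}$. For odd $p$, apply it to the type $(p\ell)^{k/p}$. In both cases all cycle lengths are divisible by $\ell$, so (a) fails.
\end{proof}

\section{Some problems}

Two natural questions are not answered by our results.

\begin{problem}
Does Theorem~\ref{thm:main} remain true if, in \eqref{eq:H}, one only assumes that $n_p$ divides the order of $T$?
\end{problem}

Our method needs a long cycle of $t$ inside a smallest orbit of $P$. The weaker assumption provides a long cycle, but it might lie in a larger orbit.

\begin{problem}
Classify the indecomposable irretractable cycle sets of size $n\equiv4\pmod8$ that satisfy \eqref{eq:H}.
\end{problem}

By Proposition~\ref{pro:examples}, they exist for every such $n$. The proof of Theorem~\ref{thm:main} shows that their permutation groups have no nontrivial normal subgroup of odd order.

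\end{document}
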